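# A short proof of Scott's formulas for relative zeta determinants and the Quillen metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott expressed the ratio of the zeta determinants of two boundary problems of Atiyah–Patodi–Singer type as a Fredholm determinant on the boundary, corrected by a regularized limit. He deduced that the relative Quillen metric equals the relative canonical metric. We prove both results from two short lemmas on Hilbert space operators. For the metric formula, the limit is evaluated with the single test function $e^{-\mu u}$, where $u$ is the distance to the boundary. That proof uses no trace expansion, no parameter-dependent symbol calculus and no deformation of the boundary condition.

## 1. The theorems

Let $X$ be a compact Riemannian manifold of dimension $n$ with boundary $Y$, and let $\gamma$ denote restriction to $Y$. All structures are products on a collar $[0,1]_u\times Y$. A *Dirac-type operator* is a first-order elliptic differential operator between Hermitian bundles which equals $\sigma(\partial_u+A)$ on the collar. Here $\sigma$ is a unitary bundle map and $A$ is a self-adjoint elliptic operator on $Y$.

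For $0\le k<r$, let $D_k:C^\infty(X,E_k)\to C^\infty(X,E_{k+1})$ be of Dirac type, with tangential operator $A_k$. Put
$$
\mathbf D=D_{r-1}\cdots D_0,\qquad \rho v=(\gamma v,\ \gamma D_0v,\ \dots,\ \gamma D_{r-2}\cdots D_0v).
$$
Let $\Pi$ be the nonnegative spectral projection of $\bigoplus A_k$. The smooth Grassmannian $\mathrm{Gr}$ consists of the orthogonal projections $P$ on $\bigoplus_{k<r} L^2(Y,E_k)$ for which $P-\Pi$ is smoothing. We write $\mathbf D_P$ for $\mathbf D$ on the domain $\{v\in H^r: P\rho v=0\}$. Fix $P_1,P_2\in \mathrm{Gr}$.

### The relative determinant formula

Suppose $E_r=E_0$. Let $K_\lambda$ be the $L^2$ closure of $\{\rho v: v\in H^r,\ \mathbf Dv=\lambda v\}$, and let
$$S_\lambda(P)=P|_{K_\lambda}:K_\lambda\to\operatorname{ran}P .$$
Scott's *canonical determinant* is
$$
{\det}_{\mathcal C}(\lambda)={\det}_{K_\lambda}\big((\Phi S_\lambda(P_2))^{-1}S_\lambda(P_1)\big),
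$$
where $\Phi=P_1:\operatorname{ran}P_2\to\operatorname{ran}P_1$. This definition presupposes that $\Phi$ is invertible. More generally, we allow any isomorphism $\Phi:\operatorname{ran}P_2\to\operatorname{ran}P_1$ such that $\Phi P_2-P_1$ maps $L^2$ into $C^\infty$.

Fix a spectral cut $\arg\lambda=\theta$, and define complex powers with $\theta-2\pi<\arg\lambda<\theta$. We use the variable $z=-\lambda$. It runs over the ray $\ell=\omega[0,\infty)$, where $\omega=e^{i(\theta-\pi)}$, and $\log z=\log|z|+i(\theta-\pi)$. The zeta determinants are defined in [S1, §3] under the following conditions, for $j=1,2$.

**(H1)** For $z\in\ell$, the operator $\mathbf D_{P_j}+z$ is invertible, and its inverse has norm $O((1+|z|)^{-1})$.

**(H2)** For some integer $m$ with $(m+1)r>n$, as $z\to\infty$ on $\ell$,
$$
\operatorname{Tr}\partial_z^m(\mathbf D_{P_j}+z)^{-1}\sim\sum_{k\ge -n}\alpha_{jk}\,z^{-k/r-m-1}+\sum_{k\ge1}\beta_{jk}\,z^{-k/r-m-1}\log z .
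$$

Condition (H2) is the expansion that [S1] quotes from Grubb [G1, G2], with vanishing logarithmic coefficient at $k=0$. It gives $\zeta_j(s)=\operatorname{Tr}\mathbf D_{P_j}^{-s}$ a meromorphic continuation that is regular at $0$. One sets $\det_{\zeta}\mathbf D_{P_j}=e^{-\zeta_j'(0)}$.

**Theorem A** ([S1, Theorem 3.2]). *Assume (H1) and (H2). Then $\det_{\mathcal C}(-z)$ is defined and nonzero on $\ell$. For some $\delta>0$, any continuous logarithm of it satisfies*
$$
\log{\det}_{\mathcal C}(-z)=\big(\zeta_1(0)-\zeta_2(0)\big)\log z+b+O(|z|^{-\delta}).
$$
*The constant term $b=\operatorname{LIM}_{\lambda\to\infty}\log\det_{\mathcal C}(\lambda)$ satisfies*
$$
\frac{\det_\zeta\mathbf D_{P_1}}{\det_\zeta\mathbf D_{P_2}}={\det}_{\mathcal C}(0)\,e^{-b}.
$$
*In particular, $\operatorname{LIM}$ is an ordinary limit when $\zeta_1(0)=\zeta_2(0)$.*

### The metric formula

Now let $r=1$ and $D=D_0$. We do not assume (H1), (H2) or $E_1=E_0$. Write $K=K_0$, $S(P)=S_0(P)$ and $\Delta_P=(D_P)^*D_P$.

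**Theorem B** ([S1, Theorem 4.1]). *Suppose $D_{P_1}$ and $D_{P_2}$ are invertible. Then $\xi(s)=\operatorname{Tr}\Delta_{P_1}^{-s}-\operatorname{Tr}\Delta_{P_2}^{-s}$ extends holomorphically to $\operatorname{Re}s>-\frac14$, with $\xi(0)=0$ and*
$$
e^{-\xi'(0)}=\frac{\det_K\big(S(P_1)^*S(P_1)\big)}{\det_K\big(S(P_2)^*S(P_2)\big)} .
$$

The left side is $\det_\zeta\Delta_{P_1}/\det_\zeta\Delta_{P_2}$. The two determinants exist separately by [G2], but our proof does not use this.

By definition, $\|\det D_P\|_\zeta^2=\det_\zeta\Delta_P$ and $\|\det D_P\|_{\mathcal C}^2=\det_K(S(P)^*S(P))$. So at every point of a family where both problems are invertible, Theorem B says
$$
\frac{\|\det D_{P_1}\|_\zeta}{\|\det D_{P_2}\|_\zeta}=\frac{\|\det D_{P_1}\|_{\mathcal C}}{\|\det D_{P_2}\|_{\mathcal C}} .
$$
For holomorphic families, applying $\bar\partial\partial\log$ gives the curvature identity [S1, Corollary 4.2].

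## 2. Earlier proofs and what is new

Scott and Wojciechowski [SW] treated first-order self-adjoint problems in odd dimensions by varying the boundary condition. The note [S1] sketches a proof of Theorem A, leaves its key trace identity as a "direct computation", and states Theorem B as a consequence.

Detailed proofs for first-order problems and for Dirac Laplacians are in [S2, §§2–4]. There the Laplacian is replaced by an equivalent first-order system. The argument uses Poisson operators, a determinant on the moving spaces $K_\lambda$, and Grubb's trace expansions. The resulting formula, which contains a regularized limit, must then be reduced to Theorem B.

For self-adjoint boundary conditions, Loya and Park [LP] and Lee [L] later obtained versions that allow kernels; see also [HL, §2]. Lee's proof uses the Burghelea–Friedlander–Kappeler method and zeta determinants of compressed Dirichlet-to-Neumann operators. These are the simplest earlier proofs I know. As in [S1], only invertible problems are considered here.

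The formulas are Scott's. What is new is the proof, in three respects.

1. **The trace identity is one application of Jacobi's formula** (Lemma 1). The operators involved act between fixed spaces and are affine in the spectral parameter. No parametrix is constructed, no Calderón projection is differentiated, and the order $r$ plays no role.
2. **A singular value estimate controls the growth at infinity** (Lemma 2(a)). It excludes positive powers of $z$ from the expansion, as the last assertion of Theorem A requires.
3. **Theorem B needs no asymptotic expansion** (§5). For the doubled operator, one explicit approximate solution has the prescribed boundary value for every $P$ at once. This forces the boundary determinant to tend to $1$.

Several ideas are borrowed. Comparing boundary conditions through a determinant on the solution space goes back to Forman [F]. Lemma 2(b) is the usual Mellin transform argument; compare [S2, §2]. The doubled operator is that of Grubb and Seeley [GS, G1]. The operator $T$ in §5 is the classical intertwiner of two projections [K, §I.4.6].

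### Standard facts used

**(F1) Fredholm determinants** [Si]. We use multiplicativity, the formula for block triangular operators, Jacobi's formula $(\log\det G)'=\operatorname{Tr}G^{-1}G'$, and the bound $|\det(I+T)-1|\le e^{\|T\|_1}-1$. Suppose $\mathcal W\subset\mathcal W'$ is a continuous inclusion of Hilbert spaces and $T:\mathcal W'\to\mathcal W$ is trace class. By cyclicity, $\operatorname{Tr}T$ and $\det(I+T)$ are then the same on both spaces.

Call an operator *rapid* if its singular values satisfy $\sum_k\tau_k^\varepsilon<\infty$ for every $\varepsilon>0$. Rapid operators form an ideal contained in the trace class. A bounded operator into $H^t(Y)$ with values in $C^\infty(Y)$ is rapid, since it factors through $H^{t+N}(Y)\hookrightarrow H^t(Y)$ for every $N$.

**(F2) Adjoints** [BW, G1]. For $v,w\in H^1$, Green's formula reads
$$\langle Dv,w\rangle-\langle v,D^*w\rangle=-\langle\gamma v,\sigma^*\gamma w\rangle .$$
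For $P\in\mathrm{Gr}$, the operator $D_P$ is closed, and its adjoint is $D^*$ on $\{w\in H^1:(I-P)\sigma^*\gamma w=0\}$.

**(F3) Cauchy data** [Se, BW]. Consider a Dirac-type operator plus a term of order zero. The $L^2$ closure of the boundary values of its $H^1$ solutions is the range of a pseudodifferential projection that differs from $\Pi$ by an operator of order $-1$. Smooth elements of this range are boundary values of smooth solutions. When there is no extra term, the orthogonal projection onto this range lies in $\mathrm{Gr}$ [S0, G1].

Fact (F3) is already needed to define the right sides of the two theorems. We need no information about its dependence on a parameter.

## 3. Two lemmas

Let $\mathcal V\subset\mathcal H$ be a continuous inclusion of Hilbert spaces, and let $L:\mathcal V\to\mathcal H$ be bounded. Let $B_1,B_2:\mathcal V\to\mathcal W$ be bounded surjections onto a Hilbert space, with $B_1-B_2$ rapid. Put $L_j=L|_{\ker B_j}$.

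Let $\Omega$ be the set of $z$ for which both maps $L_j+z:\ker B_j\to\mathcal H$ are bijective. For $z\in\Omega$, put $R_j(z)=(L_j+z)^{-1}$. For $f\in\mathcal W$, the problem $(L+z)v=0$, $B_jv=f$ has the unique solution
$$
Q_j(z)f=v_0-R_j(z)(L+z)v_0,\qquad\text{for any }v_0\in\mathcal V\text{ with }B_jv_0=f. \tag{1}
$$

**Lemma 1.** *The set $\Omega$ is open, and $R_1(z)-R_2(z)$ is rapid for $z\in\Omega$. The function $F(z)=\det_{\mathcal W}(B_1Q_2(z))$ is holomorphic and nonzero on $\Omega$, and*
$$
F'/F=\operatorname{Tr}(R_1-R_2).
$$

*Proof.* The operator
$$M_j(z)=\binom{L+z}{B_j}:\mathcal V\to\mathcal H\oplus\mathcal W$$
is invertible exactly when $L_j+z$ is, and then $M_j^{-1}=(R_j\ \ Q_j)$. Hence $\Omega$ is open. The difference $M_1-M_2$ is rapid and independent of $z$. So $M_1^{-1}-M_2^{-1}$ is rapid, and so is $R_1-R_2:\mathcal H\to\mathcal V$. Moreover,
$$
G=M_1M_2^{-1}=I+(M_1-M_2)M_2^{-1}=\begin{pmatrix}I&0\\ B_1R_2&B_1Q_2\end{pmatrix}
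$$
is invertible, $G-I$ is holomorphic in trace norm, and $\det G=F$. Both $M_j$ have the same derivative $\iota:v\mapsto(v,0)$. Therefore
$$
G^{-1}G'=M_2(M_1^{-1}-M_2^{-1})\,\iota\, M_2^{-1}=M_2(R_1-R_2)M_2^{-1}.
$$
Take traces and use (F1). ∎

**Lemma 2.** *Let $\Lambda_1,\Lambda_2$ be closed operators on a Hilbert space that satisfy (H1), with $\Lambda_1^{-1}-\Lambda_2^{-1}$ rapid. Then $U(z)=(\Lambda_1+z)^{-1}-(\Lambda_2+z)^{-1}$ is trace class. Let $h$ be a primitive of $\operatorname{Tr}U$ on $\ell$.*

*(a) For every $\varepsilon>0$, $h(z)=O(|z|^\varepsilon)$ at infinity. The function $Z(s)=\operatorname{Tr}(\Lambda_1^{-s}-\Lambda_2^{-s})$ is holomorphic for $\operatorname{Re}s>0$.*

*(b) Suppose $h(z)=a\log z+b+O(|z|^{-\delta})$ with $\delta>0$. Then $Z$ extends holomorphically to $\operatorname{Re}s>-\delta$, with $Z(0)=a$ and $Z'(0)=b-h(0)$.*

*Proof.* (a) We have
$$
U(z)=(I+z\Lambda_1^{-1})^{-1}\,U(0)\,(I+z\Lambda_2^{-1})^{-1},
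$$
so $U$ is holomorphic in trace norm near $\ell$. The outer factors equal $I-z(\Lambda_j+z)^{-1}$, and so are bounded on $\ell$. Hence $\tau_k(U(z))\le c\,\tau_k(U(0))$. Also $\tau_k(U(z))\le\|U(z)\|\le c(1+|z|)^{-1}$. A weighted geometric mean of these two bounds gives, for $0<\varepsilon<1$,
$$
\|U(z)\|_1\le c\,(1+|z|)^{\varepsilon-1}\sum_k\tau_k(U(0))^\varepsilon .
$$
This proves the bound on $h$. It also shows that the contour integral defining $\Lambda_1^{-s}-\Lambda_2^{-s}$ converges in trace norm, locally uniformly for $\operatorname{Re}s>0$.

(b) For $0<\operatorname{Re}s<1$, collapsing the contour onto the cut gives
$$
Z(s)=\frac{\sin\pi s}{\pi}\int_\ell z^{-s}h'(z)\,dz .
$$
Put $g=h-a\log z-b$. Split the integral at $\omega$ and integrate by parts on the unbounded piece. The integral becomes
$$
\int_0^\omega z^{-s}h'(z)\,dz+\omega^{-s}\Big(\frac as-g(\omega)\Big)+s\int_\omega^{\omega\infty}z^{-s-1}g(z)\,dz .
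$$
This expression is holomorphic for $-\delta<\operatorname{Re}s<1$, $s\ne0$. Near $0$ it equals
$$\frac as+h(\omega)-h(0)-a\log\omega-g(\omega)+O(s)=\frac as+b-h(0)+O(s).$$
Multiply by $\pi^{-1}\sin\pi s=s+O(s^3)$. ∎

## 4. Proof of Theorem A

Let $\mathcal B=\bigoplus_{k<r}H^{r-k-1/2}(Y,E_k)$. The map $\rho:H^r\to\mathcal B$ is onto by the trace theorem. Indeed, it is obtained from $(\gamma\partial_u^kv)_{k<r}$ by a triangular matrix of tangential operators with invertible bundle maps on the diagonal.

Each $P_j$ preserves $\mathcal B$, because $\Pi$ is block diagonal of order $0$. For $f\in\operatorname{ran}P_2$, the section $\Phi f-f$ is smooth, so $\Phi$ maps $P_2\mathcal B$ bijectively onto $P_1\mathcal B$. Thus Lemma 1 applies with
$$
\mathcal V=H^r,\quad\mathcal H=L^2,\quad\mathcal W=P_1\mathcal B,\quad L=\mathbf D,\quad B_1=P_1\rho,\quad B_2=\Phi P_2\rho .
$$
Here $L_j=\mathbf D_{P_j}$, and $\ell\subset\Omega$ by (H1).

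**$F$ is the canonical determinant.** Fix $z\in\ell$ and put $\lambda=-z$. We first check that $S_\lambda(P_j)$ is invertible, so that $\det_{\mathcal C}(\lambda)$ is defined.

The equation $\mathbf Dv_0=\lambda v_0$ can be written as $D_kv_k=v_{k+1}$ for $k<r$, with $v_r=\lambda v_0$. So (F3) gives a projection $C_\lambda$ onto $K_\lambda$ with $C_\lambda-P_j$ of order $-1$. For $f\in K_\lambda$ we have $f=P_jf+(C_\lambda-P_j)f$. Hence $S_\lambda(P_j)$ has closed range, and its kernel consists of smooth sections. The kernel is zero because $\mathbf D_{P_j}-\lambda$ is injective. The range contains the dense subspace $P_j\mathcal B$, by (1). This proves invertibility.

For $f\in\mathcal W$, the section $\rho Q_2(z)f$ lies in $K_\lambda$, and $\Phi P_2$ maps it to $f$. So $B_1Q_2(z)$ is the restriction to $\mathcal W$ of
$$
S_\lambda(P_1)(\Phi S_\lambda(P_2))^{-1}=I+(P_1-\Phi P_2)(\Phi S_\lambda(P_2))^{-1}.
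$$
The last term has smooth values, and the left side is conjugate to $(\Phi S_\lambda(P_2))^{-1}S_\lambda(P_1)$. By (F1), $F(z)=\det_{\mathcal C}(-z)$.

**Asymptotics.** Let $h$ be a continuous logarithm of $F$ on $\ell$. By Lemma 1, Lemma 2 applies to $\Lambda_j=\mathbf D_{P_j}$ and this $h$. By (H2), with $\delta=1/(2r)$,
$$
h^{(m+1)}(z)=\sum_{k=0}^nc_k\,z^{k/r-m-1}+O(|z|^{-\delta-m-1}).
$$
Integrate $m+1$ times, always integrating the remainder from infinity. This gives
$$
h(z)=\sum_{\nu>0}z^\nu(p_\nu+q_\nu\log z)+a\log z+b+O(|z|^{-\delta}),
$$
where the sum is finite. That sum vanishes by Lemma 2(a). Now Lemma 2(b) gives
$$\zeta_1(0)-\zeta_2(0)=a,\qquad \zeta_1'(0)-\zeta_2'(0)=b-h(0).$$
Since $e^{h(0)}=\det_{\mathcal C}(0)$, Theorem A follows. ∎

## 5. Proof of Theorem B

This proof is independent of §4. On the collar, identify $E_1$ with $E_0$ by means of $\sigma$. Then $D=\partial_u+A$ and $D^*=-\partial_u+A$ there. Take
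$$\mathcal V=H^1(X,E_0\oplus E_1),\qquad \mathcal H=L^2(X,E_0\oplus E_1),\qquad\mathcal W=H^{1/2}(Y,E_0),$$
$$
L(v,w)=(-D^*w,\ Dv),\qquad B_j(v,w)=P_j\gamma v+(I-P_j)\gamma w .
$$
The key observation is that
$$
\gamma v=\gamma w=f\quad\Longrightarrow\quad B_1(v,w)=B_2(v,w)=f. \tag{2}
$$
In particular, each $B_j$ is onto. The difference $B_1-B_2$ has smooth values, so Lemma 1 applies.

By (F2),
$$L_j=\begin{pmatrix}0&-(D_{P_j})^*\\ D_{P_j}&0\end{pmatrix}$$
is skew-adjoint and invertible. Hence $[0,\infty)\subset\Omega$, and $\|L_jR_j(\mu)\|\le1$ on $\mathcal H$ for $\mu\ge0$. Since $R_j(\mu)=R_j(0)\,L_jR_j(\mu)$, we get
$$
\sup_{\mu\ge0}\|R_j(\mu)\|_{\mathcal H\to\mathcal V}<\infty. \tag{3}
$$

**Step 1: $F(\mu)=1+O(\mu^{-1/2})$ as $\mu\to+\infty$.**

Choose $\chi\in C_c^\infty([0,1))$ with $\chi(0)=1$. For $f\in H^1(Y,E_0)$ put
$$
e_\mu f=\chi(u)\,e^{-\mu u}\,(f,f)\in\mathcal V .
$$
When we apply $L+\mu$, the terms containing a factor $\mu$ cancel:
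$$
(L+\mu)e_\mu f=e^{-\mu u}\big((\chi'-\chi A)f,\ (\chi'+\chi A)f\big).
$$
So $(L+\mu)e_\mu:H^1(Y)\to\mathcal H$ has norm $O(\mu^{-1/2})$.

By (2), $B_1e_\mu f=B_2e_\mu f=f$. Use (1) with $v_0=e_\mu f$, together with $B_2R_2=0$. On $H^1(Y)$ this gives
$$
B_1Q_2(\mu)-I=-(B_1-B_2)\;R_2(\mu)\;(L+\mu)e_\mu .
$$
The first factor is a fixed trace class operator $\mathcal V\to H^1(Y)$. The second is uniformly bounded, by (3). The third is $O(\mu^{-1/2})$. So the product has trace norm $O(\mu^{-1/2})$ on $H^1(Y)$.

On $\mathcal W$, the operator $B_1Q_2-I=(B_1-B_2)Q_2$ has smooth values. By (F1), the determinant $F(\mu)$ may therefore be computed on $H^1(Y)$. This proves Step 1.

**Step 2: $e^{-\xi'(0)}=F(0)$.**

Put
$$\Lambda_j=-L_j^2=(D_{P_j})^*D_{P_j}\oplus D_{P_j}(D_{P_j})^* .$$
These operators are positive and invertible, so they satisfy (H1) on $\ell=[0,\infty)$. The difference $\Lambda_1^{-1}-\Lambda_2^{-1}=R_2(0)^2-R_1(0)^2$ is rapid by Lemma 1. The two summands of $\Lambda_j$ are unitarily equivalent, so the function $Z$ of Lemma 2 equals $2\xi$ for large $\operatorname{Re}s$.

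The block diagonal part of $R_j(\mu)=(\mu-L_j)(\Lambda_j+\mu^2)^{-1}$ is $\mu(\Lambda_j+\mu^2)^{-1}$. Lemma 1 therefore gives
$$
F'(\mu)/F(\mu)=\mu\operatorname{Tr}\big((\Lambda_1+\mu^2)^{-1}-(\Lambda_2+\mu^2)^{-1}\big).
$$
So in Lemma 2 we may take $h(z)=2\log F(\sqrt z)$. By Step 1, the branch can be chosen so that $h(z)=O(z^{-1/4})$. Apply Lemma 2(b) with $a=b=0$. It shows that $\xi$ is holomorphic for $\operatorname{Re}s>-\frac14$, with $\xi(0)=0$ and $\xi'(0)=-\log F(0)$.

**Step 3: the value of $F(0)$.**

Let $C\in\mathrm{Gr}$ be the orthogonal projection onto $K$, and put
$$
T_j=P_jC+(I-P_j)(I-C)=I+(P_j-C)(2C-I).
$$
Then $T_j-I$ is smoothing.

If $L(v,w)=0$, then $\gamma v\in K$, and $\gamma w\perp K$ by Green's formula. Hence $B_j(v,w)=T_j(\gamma v+\gamma w)$. Define $Jf=\gamma v+\gamma w$ for $(v,w)=Q_2(0)f$. On $\mathcal W$ we obtain
$$T_2J=I,\qquad T_1J=B_1Q_2(0).$$
Thus $T_2$ is onto. It has index zero, so it is invertible, and
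$$F(0)=\det T_1/\det T_2 .$$
Since $F(0)\neq0$, both determinants are nonzero. By (F1) they may be computed on $L^2(Y)$, so each $T_j$ is invertible there too.

It remains to show that $\det T=\det_K(S(P)^*S(P))$, where we drop the index $j$. Put $N=PT^{-1}(I-P)$. Since $(I-P)T=T(I-C)$, we have $NT=P(I-C)$, which is smoothing. So $N$ is trace class. As $N^2=0$, we have $\det(I+N)=1$. With respect to $L^2(Y)=K\oplus K^\perp$,
$$
(I+N)T=PC+(I-C)=\begin{pmatrix}CPC&0\\ (I-C)PC&I\end{pmatrix}.
$$
Hence $\det T=\det_K(CPC)=\det_K(S(P)^*S(P))$. Together with Step 2, this proves Theorem B. ∎
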